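\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\td}{td}

\title{Optimal connectivity conditions for bipartite rigidity, and sharper degree conditions for completability and hyperconnectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai's birigidity, symmetric completion and hyperconnectivity matroids govern the low rank completion of rectangular, symmetric and skew-symmetric matrices. Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi proved that connectivity of order $d^3$ makes a bipartite graph $d$-birigid. We find the exact threshold by proving their conjecture that every $2ab$-connected bipartite graph is $(a,b)$-birigid. We also determine the rank of a $2d^2$-connected graph in the other two matroids, which settles a second conjecture of theirs. In their minimum degree theorem we lower the required number of vertices from order $d^2$ to order $d$.

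Our methods also show that a generic matrix of rank $d$ is determined by every $2d^2$-connected pattern of entries, which is optimal for $d\ge2$. For bar-joint rigidity they give the minimum degree conjecture of Krivelevich, Lew and Michaeli up to an additive error of one.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices, and let $p$ assign a real vector to each vertex. We always take $p$ to be \emph{generic}, meaning that its coordinates are algebraically independent over $\Q$. Each edge $uv$ gives a linear equation
\begin{equation}\label{eq:motion}
m(u)\cdot p(v)+\sigma\, p(u)\cdot m(v)=0
\end{equation}
in unknown complex vectors $m(v)$, where $\sigma\in\{1,-1\}$ is fixed. We call the solutions $m$ \emph{motions}. The linear dependencies among these equations define the following matroids on $E$, due to Kalai \cite{K} and to Kalai, Nevo and Novik \cite{KNN}.
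\begin{itemize}
\item The \emph{symmetric completion matroid} $\cS_d(G)$ has $\sigma=1$ and $p:V\to\R^d$. Here $G$ is \emph{semisimple}: it may have loops, but no parallel edges or parallel loops.
\item The \emph{hyperconnectivity matroid} $\cH_d(G)$ has $\sigma=-1$ and $p:V\to\R^d$. Here $G$ is simple.
\item The \emph{birigidity matroid} $\cB_{a,b}(G)$ has $\sigma=1$. Here $G$ is bipartite with classes $X$ and $Y$. For $x\in X$ and $y\in Y$ we have $p(x)\in\R^a$, $p(y)\in\R^b$, $m(x)\in\C^b$ and $m(y)\in\C^a$.
\end{itemize}
In the three cases, $G$ is called \emph{$d$-completable}, \emph{$d$-hyperconnected} or \emph{$(a,b)$-birigid} if it has the same rank, or equivalently the same motions, as the complete semisimple graph $K_n^\circ$, the complete graph $K_n$, or the complete bipartite graph on $(X,Y)$. We shorten $(d,d)$-birigid to \emph{$d$-birigid}. The degree of a vertex counts a loop once, $\delta(G)$ is the minimum degree, and loops play no role in connectivity.

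Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite[Theorem 1.3]{GJJV} proved that $k_d$-connected bipartite graphs are $d$-birigid for some $k_d=O(d^3)$. They conjectured that the right condition for $(a,b)$-birigidity is $2ab$-connectivity \cite[Conjecture 8.3]{GJJV}. This was known for $\min\{a,b\}=1$ by a theorem of Berg and Jord\'an, see \cite[Section 8.2]{GJJV}. Our main result is the full conjecture.

\begin{theorem}\label{thm:main}
For all integers $a,b\ge1$, every $2ab$-connected bipartite graph is $(a,b)$-birigid.
\end{theorem}

The bound is optimal whenever $(a,b)\ne(1,1)$, because \cite[Section 8.2]{GJJV} contains $(2ab-1)$-connected bipartite graphs that are not $(a,b)$-birigid.

For general graphs, \cite[Conjecture 8.1]{GJJV} asserts that high enough connectivity forces rank at least $dn-d^2$ in $\cS_d$ and in $\cH_d$. We compute both ranks. For a partition $\pi=(V_1,V_2)$ of $V$, where a part may be empty, let $\rho_\sigma(\pi)$ be the dimension of the span of the $d\times d$ matrices
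\[
p(u)p(v)^T+\sigma\,p(v)p(u)^T,\qquad uv\in E\text{ with $u$ and $v$ in the same part}.
\]

\begin{theorem}\label{thm:rank}
Let $G$ be a $2d^2$-connected graph on $n$ vertices. Then
\[
\rank\cS_d(G)=dn-d^2+\min_\pi\rho_{1}(\pi),\qquad
\rank\cH_d(G)=dn-d^2+\min_\pi\rho_{-1}(\pi),
\]
where $G$ is semisimple in the first formula and simple in the second. In particular, both ranks are at least $dn-d^2$.
\end{theorem}

On bipartite graphs $\cS_d$, $\cH_d$ and $\cB_{d,d}$ coincide. So the same examples show that $2d^2$ is optimal here for $d\ge2$.

The other main result of \cite{GJJV} gives minimum degree conditions, which are best possible for $d\ge 2$, under the assumption $n\ge10^5d^2$. We show that a linear number of vertices is enough.

\begin{theorem}\label{thm:degree}
Let $G$ be a graph on $n$ vertices with $\delta(G)\ge(n+d-1)/2$.
\begin{enumerate}[(a)]
\item If $G$ is simple and $n\ge 11d/5$, then $G$ is $d$-hyperconnected.
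\item If $G$ is semisimple, $n\ge7d$, and each vertex without a loop has degree at least $(n+d)/2$, then $G$ is $d$-completable.
\end{enumerate}
\end{theorem}

It is suggested in \cite[Section 4]{GJJV} that $n\ge2d$ and $n\ge2d+2$ might suffice in (a) and (b), and edge counts rule out anything smaller. We do not prove this. However, if the degree bound is raised by at most one, then the edge count is the only remaining condition, for every $n$.

\begin{theorem}\label{thm:alln}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}[(a)]
\item If $G$ is simple and $\delta(G)\ge\max\big\{\frac{n+d}{2},\,2d-\frac{d(d+1)}{n}\big\}$, then $G$ is $d$-hyperconnected.
\item If $G$ is semisimple and $\delta(G)\ge\max\big\{\frac{n+d+1}{2},\,2d-\frac{d(d-1)}{n}\big\}$, then $G$ is $d$-completable.
\end{enumerate}
\end{theorem}

For $n\ge2d$ each maximum is attained by its first term. Hence Theorem~\ref{thm:degree}(a) holds in the whole range $n\ge2d$ when $n-d$ is even.

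\subsection{Unique completion of matrices}

A generic matrix of rank $d$ with rows $X$ and columns $Y$ has entries $p(x)\cdot p(y)$ for a generic $p:X\cup Y\to\R^d$. A bipartite graph is \emph{globally $d$-birigid} if every such matrix is determined, among real matrices of rank at most $d$, by its entries on the edges. Connectivity $k_d+1=O(d^3)$ suffices for this by \cite[Theorem 1.6(b)]{GJJV}. We obtain the exact threshold, even among complex matrices.

\begin{theorem}\label{thm:global}
Let $G$ be a $2d^2$-connected bipartite graph with classes $X,Y$, and let $p:V\to\R^d$ be generic. If $q:V\to\C^d$ satisfies $q(x)\cdot q(y)=p(x)\cdot p(y)$ on all edges $xy$, then this equality holds for all $x\in X$ and $y\in Y$. In particular, $G$ is globally $d$-birigid.
\end{theorem}

Global $d$-birigidity implies $d$-birigidity, so $2d^2$ is again optimal for $d\ge2$.

\subsection{Consequences for rigidity}

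A simple graph $G$ is \emph{$d$-rigid} if its generic bar-joint frameworks in $\R^d$ are rigid. By \cite[Corollary 2.6]{JJT}, this holds if and only if the graph $G^\circ$, obtained by putting a loop on every vertex, is $(d+1)$-completable.

Krivelevich, Lew and Michaeli \cite{KLM} conjectured that $G$ is $d$-rigid whenever
\[
\delta(G)\ge\max\Big\{\frac{n+d}2-1,\ 2d-\frac{d(d+1)}n\Big\}.
\]
Jord\'an, Liu and Vill\'anyi \cite{JLV} proved this for $n\ge29d$, and showed that $\delta(G)\ge n/2+d-1$ always suffices. Haslegrave, Michaeli and Nixon \cite{HMN} settled most cases in which $\delta(G)\ge n-3$. We prove the following.

\begin{theorem}\label{thm:rigid}
A simple graph $G$ on $n$ vertices is $d$-rigid if
\begin{enumerate}[(a)]
\item $\delta(G)\ge\max\big\{\frac{n+d}{2},\,2d-\frac{d(d+1)}{n}\big\}$, or
\item $n\ge7(d+1)$ and $\delta(G)\ge\frac{n+d}{2}-1$.
\end{enumerate}
\end{theorem}

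Thus the conjecture is true when $n\ge7(d+1)$ and when $(n-d)(2d-n)\ge2d$. In all other cases it is true up to an additive error of one.

Our proofs encode a motion as an orthogonal representation of a graph in the sense of Lov\'asz, Saks and Schrijver \cite{LSS}, except that for us the \emph{adjacent} vertices receive orthogonal vectors. We bound its transcendence degree by revealing the vertices in a random order. Random orderings were brought to these problems by Vill\'anyi \cite{V}, in his proof that $d(d+1)$-connected graphs are $d$-rigid, and were developed further in \cite{JJV,JLV}. That argument relies on the $1$-extension operation, which fails in our matroids; this is the source of the difficulties in \cite{GJJV}. Counting transcendence degree lets us avoid extension operations altogether.

\section{Terminology and preliminary results}

We write $x_+=\max\{x,0\}$, and $N(v)$ for the set of neighbours of $v$ other than $v$. All bilinear forms below are symmetric or skew-symmetric.

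Let $A$ be a finite collection of complex vectors, matrices and linear subspaces, where a subspace is represented by its reduced row echelon basis. Let $\Q(A)$ be the field generated by all their entries, and let $\td(A)$ be its transcendence degree over $\Q$. Put $\td(A\mid B)=\td(A,B)-\td(B)$. This number does not increase when $B$ is enlarged.

If $A$ is a point of a variety of dimension $k$ defined over $\Q(B)$, then $\td(A\mid B)\le k$, and the variety has a point for which equality holds. We use this for linear spaces and for the following two standard varieties.
\begin{itemize}
\item The $k$-dimensional subspaces lying between given subspaces $L_1\subseteq L_2$ form a variety of dimension $(k-\dim L_1)(\dim L_2-k)$.
\item Consider a nondegenerate form on $\C^\kappa$ which is symmetric ($\sigma=1$) or skew-symmetric ($\sigma=-1$). Its totally isotropic subspaces have dimension at most $\kappa/2$. Those of dimension $e$ form a variety of dimension $e(\kappa-e)-T_\sigma(e)$, where $T_1(e)=\binom{e+1}2$ and $T_{-1}(e)=\binom e2$.
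\end{itemize}

The next lemma is a linear algebra version of an estimate of Vill\'anyi \cite{V}. For integers $1\le e<k$ and $s\in[0,1]$, put
\[
\Lambda_e(s)=\sum_{i=0}^{e}\Big(e-i+\frac ik\Big)\binom ki s^i(1-s)^{k-i}.
\]

\begin{lemma}\label{lem:sample}
Consider $k$ vectors of rank greater than $e$, any $e$ of which are linearly independent. Keep each vector independently with probability $s$. Then the kept vectors have expected rank at least $e+s-\Lambda_e(s)$. Moreover,
\[
\int_0^1\Lambda_e(s)\,ds=\frac{e(e+1)}{2k},\qquad \Lambda_e(1/2)\le3^e(2/3)^k.
\]
\end{lemma}

\begin{proof}
Take a subfamily of size $l\ge e+2$ and rank greater than $e$. At most one of its members can be deleted so as to leave rank $e$. Indeed, if there were two, the other $l-2\ge e$ members would span both of them, and the subfamily would have rank $e$.

Delete random vectors one at a time. It follows that a uniformly random subfamily of size $i>e$ has rank greater than $e$ with probability at least $\prod_{l=i+1}^k\frac{l-1}l=\frac ik$. Its expected rank is therefore at least $e+i/k$. A subfamily of size $i\le e$ has rank $i=e+i/k-(e-i+i/k)$. Averaging over the binomial variable $i$ gives the first assertion.

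Each binomial probability has integral $1/(k+1)$, which gives the value of the integral. The last bound follows from $e-i+i/k\le3^{e-i}$ for $i\le e$, together with $\E\,3^{-i}=(2/3)^k$ for $s=1/2$.
\end{proof}

\section{Orthogonal representations of highly connected graphs}

Fix integers $a,b\ge1$ and a nondegenerate form on $\C^{a+b}$ with rational coefficients. Let $G=(V,E)$ be a simple graph and let $X,Y\subseteq V$. We treat two situations together:
\begin{enumerate}[(I)]
\item $G$ is bipartite with classes $X$ and $Y$;
\item $a=b$ and $X=Y=V$.
\end{enumerate}
Put $d_v=a$ for $v\in X$ and $d_v=b$ for $v\in Y$. A map $z:V\to\C^{a+b}$ is a \emph{representation} of $G$ if
\begin{itemize}
\item $z(u)\perp z(v)$ for every $uv\in E$, and
\item any at most $a$ vertices of $X$ have linearly independent images, and so do any at most $b$ vertices of $Y$.
\end{itemize}
For an $a$-dimensional subspace $L$, let
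\[
B(L)=\{x\in X:z(x)\in L\}\cup\{y\in Y:z(y)\in L^\perp\}.
\]
Theorems \ref{thm:main}, \ref{thm:rank} and \ref{thm:global} will all follow from the next result.

\begin{theorem}\label{thm:rep}
Let $z$ be a representation of a $2ab$-connected graph $G$. If $\td(z)>\sum_{v\in V}d_v$, then $B(L)=V$ for some $a$-dimensional subspace $L$.
\end{theorem}

For the rest of the section, $G$ is $k$-connected with $k=2ab$, and $z$ is a representation of $G$. By symmetry we may assume $a\le b$.

Call $L$ a \emph{body} if $|B(L)|\ge k$, and say that $v$ \emph{lies in} $L$ if $v\in B(L)$. In situation (II) we have $B(L)=B(L^\perp)$, and we regard $L$ and $L^\perp$ as the same body. Since $k\ge a+b-1$, for each body either $L$ or $L^\perp$ is spanned by vectors $z(v)$. So the set $\cL$ of bodies is finite.

If $v$ lies in $L$, let $L_v$ be a subspace containing $z(v)$, chosen as $L$ with $v\in X$ or as $L^\perp$ with $v\in Y$. Then $\dim L_v=d_v$, and different bodies give different subspaces $L_v$. Every neighbour $w$ of $v$ with $z(w)\in L_v^\perp$ also lies in $L$.

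We divide the vertices into four types. A \emph{pin} lies in at least two bodies, and a \emph{free} vertex lies in none. A vertex that lies in exactly one body $L$ is a \emph{boundary} vertex if it has a neighbour outside $B(L)$, and an \emph{inner} vertex otherwise. Our first lemma deals with the bodies and pins.

\begin{lemma}\label{lem:pins}
Let $\cL'\subseteq\cL$, and let $P$ be a set of vertices each of which lies in at least two members of $\cL'$. Then
\[
\td(\cL',z(P))\le\sum_{v\in P}d_v+\sum_{L\in\cL'}\Big(ab-\frac{|B(L)\cap P|}{2}\Big)_+ .
\]
\end{lemma}

\begin{proof}
We use induction on $|\cL'|+|P|$. The case $\cL'=\varnothing$ is trivial.

Suppose that some $v\in P$ lies in exactly two members $L,L'$ of $\cL'$. Then $z(v)\in L_v\cap L'_v$, so $\td(z(v)\mid\cL')\le d_v-1$. Removing $v$ from $P$ increases two terms of the last sum by at most $1/2$ each. Hence the inequality for $(\cL',P-v)$ implies the one for $(\cL',P)$.

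Otherwise every vertex of $P$ lies in at least three members of $\cL'$. Take any $L\in\cL'$. The induction hypothesis applies to $(\cL'-L,P)$. Among the vertices $v\in B(L)\cap P$, let $s$ have $L_v=L$ and let the other $t$ have $L_v=L^\perp$. Then $L$ contains a subspace of dimension $\min\{s,a\}$ and is orthogonal to one of dimension $\min\{t,b\}$, both defined over $\Q(z(P))$. Therefore
\[
\td(L\mid z(P))\le(a-s)_+(b-t)_+\le(ab-s-t)_+ .
\]
The second inequality holds because $ab-(a-s)(b-t)=s(b-t)+at\ge s+t$ when $s<a$ and $t<b$. The right-hand side is at most the term of $L$ in the claimed bound.
\end{proof}

The other vertices will be revealed in a random order. When $a<b$ the order must be biased, but each end of an edge should still come first with probability $1/2$. Put $\mu=1$ if $a=b$, and $\mu=(a+1)/(2b)$ if $a<b$. Give the vertices independent random \emph{times} $\tau(v)$ as follows.
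\begin{itemize}
\item For $v\in Y$, the time is uniform in $[0,1]$.
\item For $v\in X\setminus Y$, the time is uniform in $[0,1]$ with probability $\mu$, and equals $1/2$ otherwise.
\end{itemize}
On every edge $vw$, one time is uniform and the other has mean $1/2$. So the two times differ almost surely, and $\tau(w)<\tau(v)$ has probability $1/2$. Let $N^-(v)=\{w\in N(v):\tau(w)<\tau(v)\}$.

\begin{lemma}\label{lem:free}
If $v$ is free, then $\E\rank z(N^-(v))\ge a+b-d_v$.
\end{lemma}

\begin{proof}
Put $e=a+b-d_v$. We have $|N(v)|\ge k>e$, and any $e$ of the vectors in $z(N(v))$ are independent. If they spanned a space of dimension exactly $e$, then this space or its orthogonal complement would be a body in which $v$ and all its neighbours lie. Hence their rank exceeds $e$. Fix $k$ neighbours whose vectors have rank greater than $e$.

Given $\tau(v)$, these neighbours belong to $N^-(v)$ independently, with a common probability $s$ that depends on $\tau(v)$. Since $\E s=1/2$, Lemma~\ref{lem:sample} shows that it suffices to prove $\E\Lambda_e(s)\le1/2$.

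If $a=b$, then $s$ is uniform and $\E\Lambda_e(s)=(a+1)/(4a)\le1/2$.

Let $a<b$. If $a=1$, then for each $x\in X$ the line spanned by $z(x)$ is a body in which $x$ and all its neighbours lie, so there are no free vertices. We may therefore assume $a\ge2$ and $b\ge3$.

If $v\in Y$, then $e=a$. Here $s=\mu\tau(v)$ when $\tau(v)<1/2$, and $s=1-\mu+\mu\tau(v)$ when $\tau(v)>1/2$. Thus $s$ has density at most $1/\mu$, and
\[
\E\Lambda_a(s)\le\frac{a(a+1)}{2k\mu}=\frac12 .
\]
If $v\in X$, then $e=b$ and $s=\tau(v)$. Using $k\ge4b$, we get
\[
\E\Lambda_b(s)\le\mu\,\frac{b(b+1)}{2k}+\Lambda_b(1/2)
\le\frac{(a+1)(b+1)}{8ab}+\Big(\frac{16}{27}\Big)^{b}\le\frac14+\frac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Suppose that $B(L)\ne V$ for every body $L$. Let $j_L$ be the number of pins in $B(L)$, and let $n_L$ be the number of boundary vertices in $B(L)$. We claim that
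\begin{equation}\label{eq:sep}
j_L+n_L\ge k=2ab .
\end{equation}
If $B(L)$ has no inner vertex, this holds because $|B(L)|\ge k$. Otherwise the pins and boundary vertices of $B(L)$ separate its inner vertices from $V\setminus B(L)$, and \eqref{eq:sep} follows from $k$-connectivity.

First reveal all bodies, and the vectors of all pins. Then reveal the remaining vectors in order of time, breaking ties arbitrarily. For a vertex $v$ that is not a pin, let $c_v$ be the transcendence degree of $z(v)$ over everything revealed before it. This includes $z(N^-(v))$.
\begin{itemize}
\item If $v$ is an inner vertex of $L$, then $z(v)\in L_v$, so $c_v\le d_v$.
\item If $v$ is a boundary vertex of $L$, then again $c_v\le d_v$. Fix a neighbour $w\notin B(L)$. Since $z(w)\notin L_v^\perp$, the space $L_v\cap z(w)^\perp$ has dimension $d_v-1$, and it contains $z(v)$. So $c_v\le d_v-1$ whenever $w\in N^-(v)$, and $\E c_v\le d_v-1/2$.
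\item If $v$ is free, then $c_v\le a+b-\rank z(N^-(v))$, so $\E c_v\le d_v$ by Lemma~\ref{lem:free}.
\end{itemize}
Add these bounds to the one given by Lemma~\ref{lem:pins} for $\cL$ and the set of all pins. This yields
\[
\td(z)\le\sum_{v\in V}d_v+\sum_{L\in\cL}\Big[\Big(ab-\frac{j_L}2\Big)_+-\frac{n_L}2\Big].
\]
By \eqref{eq:sep}, no term of the last sum is positive. This contradicts the hypothesis on $\td(z)$.
\end{proof}

\section{The proofs of Theorems \ref{thm:main}, \ref{thm:rank} and \ref{thm:global}}

In each proof the coordinates of $z(v)$ include those of $p(v)$. The linear independence required of a representation then follows from the genericity of $p$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m$ be a nonzero motion of $G$, and let $t\in\C$ be transcendental over $\Q(p,m)$. Put
\[
z(x)=(p(x),\,t\,m(x))\quad(x\in X),\qquad z(y)=(t\,m(y),\,p(y))\quad(y\in Y).
\]
Then $z(x)\cdot z(y)=t\big(m(x)\cdot p(y)+p(x)\cdot m(y)\big)$. So $z$ is a representation in situation (I), for the standard dot product. Some coordinate of $tm$ is transcendental over $\Q(p)$, and hence $\td(z)>a|X|+b|Y|$.

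By Theorem~\ref{thm:rep}, $z(X)\subseteq L$ and $z(Y)\subseteq L^\perp$ for some $L$. Thus $z(x)\cdot z(y)=0$ for all $x\in X$ and $y\in Y$, which says that $m$ is a motion of the complete bipartite graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $t$ be transcendental over $\Q(p,q)$, and put
\[
z(x)=(p(x),\,t\,q(x))\quad(x\in X),\qquad z(y)=(p(y),\,-q(y)/t)\quad(y\in Y).
\]
Then $z(x)\cdot z(y)=p(x)\cdot p(y)-q(x)\cdot q(y)$, so $z$ is a representation in situation (I) with $a=b=d$. The products $p(x)\cdot p(y)$ are nonzero, so $q$ does not vanish on $X$, and $\td(z)>dn$. Theorem~\ref{thm:rep} gives $z(x)\cdot z(y)=0$ for all $x\in X$ and $y\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $M$ be the space of motions of $G$. For $\pi=(V_1,V_2)$, let $M_\pi$ be the subspace of those motions which have the form
\begin{equation}\label{eq:twosided}
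m(v)=Ap(v)\quad(v\in V_1),\qquad m(v)=-\sigma A^Tp(v)\quad(v\in V_2)
\end{equation}
for some complex $d\times d$ matrix $A$. One part has at least $d$ vertices, so $m$ determines $A$. A map of the form \eqref{eq:twosided} satisfies \eqref{eq:motion} on every edge between the parts. On an edge $uv$ inside either part, \eqref{eq:motion} becomes $p(v)^TAp(u)+\sigma\,p(u)^TAp(v)=0$. Hence $\dim M_\pi=d^2-\rho_\sigma(\pi)$.

Let $m\in M$ be nonzero, and let $t$ be transcendental over $\Q(p,m)$. Give $\C^d\oplus\C^d$ the form
\[
\langle(\alpha,\beta),(\alpha',\beta')\rangle=\beta\cdot\alpha'+\sigma\,\alpha\cdot\beta'.
\]
Then $z(v)=(p(v),t\,m(v))$ is a representation of the underlying simple graph in situation (II), and $\td(z)>dn$. By Theorem~\ref{thm:rep}, $z(V)\subseteq L\cup L^\perp$ for some $d$-dimensional $L$.

We may assume that $L$ contains $z(v)$ for at least $d$ vertices $v$. Then $L$ projects onto the first summand, so $L=\{(\alpha,tA\alpha)\}$ for some $A$, and $L^\perp=\{(\alpha,-\sigma tA^T\alpha)\}$. Thus $m\in M_\pi$ for some $\pi$.

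A complex vector space is not a finite union of proper subspaces. Therefore $\dim M=\max_\pi\dim M_\pi=d^2-\min_\pi\rho_\sigma(\pi)$. The rank of the matroid is $dn-\dim M$.
\end{proof}

\section{Sparse matrices of low rank}

Let $F$ be a semisimple graph on a set $V$ of $n$ vertices, and assume that $F$ is simple if $\sigma=-1$. A \emph{$\sigma$-matrix on $F$} is a complex $V\times V$ matrix $\lambda$ such that $\lambda^T=\sigma\lambda$, and $\lambda_{uv}=0$ unless $uv$ is an edge of $F$. These matrices form a space of dimension $|E(F)|$. The main tool for our degree conditions limits the number of parameters in such a matrix when its rank is small.

\begin{theorem}\label{thm:sparse}
Let $F$ have maximum degree at most $\Delta$, where $\Delta\ge1$. Put $\gamma=n/(\Delta+1)$ if $F$ is simple, and $\gamma=n/\Delta$ otherwise. Then every $\sigma$-matrix $\lambda$ on $F$ satisfies
\[
\td(\lambda)\le(\Delta-j)\rank\lambda+\gamma\binom{j+1}2\qquad\text{for all integers }0\le j\le\Delta .
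\]
\end{theorem}

We deduce this from a bound on orthogonal representations of $F$, this time with no assumption of linear independence. A connection between such representations and determinantal varieties with prescribed zeros was studied by Conca and Welker \cite{CW}. Our bound is in the spirit of the entropy bounds of Kahn \cite{Kahn} and of Galvin and Tetali \cite{GT} for homomorphisms of regular graphs.

\begin{lemma}\label{lem:entropy}
Let $F$ be $\Delta$-regular with $\Delta\ge1$, and let $0\le\theta\le\Delta$ be an integer. Give $\C^{2\theta}$ a nondegenerate form with rational coefficients, which is symmetric if $F$ has loops. Suppose that $z:V\to\C^{2\theta}$ satisfies $z(u)\perp z(v)$ on every edge $uv$, including the loops. Then
\[
\td(z)\le\sum_{v\in V}(\theta+\beta_v),\qquad\text{where }\
\beta_v=\begin{cases}\theta(\theta-1)/(2\Delta)&\text{if $v$ has a loop},\\ \theta(\theta+1)/(2\Delta+2)&\text{otherwise}.\end{cases}
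\]
\end{lemma}

\begin{proof}
We may assume $\theta\ge1$. Put $\theta_v=\theta-1$ if $v$ has a loop, and $\theta_v=\theta$ otherwise. For $U\subseteq V-v$, let
\[
h_v(U)=\td(z(v)\mid z(U))-\theta,\qquad r_v(U)=\rank z(N(v)\cap U).
\]
The vector $z(v)$ lies in the space $z(N(v)\cap U)^\perp$, of dimension $2\theta-r_v(U)$. If $r_v(U)<\theta$, this space is not totally isotropic, so a loop at $v$ imposes one more nontrivial equation. Hence
\begin{equation}\label{eq:h}
h_v(U)\le\theta-r_v(U)\qquad\text{and}\qquad h_v(U)\le(\theta_v-r_v(U))_+ .
\end{equation}

Give the vertices independent uniform times in $[0,1]$, and let $U_t$ be the set of vertices with time less than $t$. Put $H_v=\int_0^1\E\,h_v(U_t-v)\,dt$. Revealing the vectors in order of time shows that $\td(z)=\sum_v(\theta+H_v)$. So we must prove $\sum_vH_v\le\sum_v\beta_v$.

Consider a non-loop edge $vw$. Fix $t$, and condition on $U=U_t-v-w$. Say that $w$ is \emph{new for $v$} if $z(w)$ is not in the span of $z(N(v)\cap U)$.

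If $w$ is not new for $v$, then $h_w(U_t-w)\le r_v(U)-\theta$. By the first bound in \eqref{eq:h}, it follows that $h_v(U_t-v)+h_w(U_t-w)\le0$. The same holds if $v$ is not new for $w$.

If $w$ is new for $v$, then $r_v(U_t-v)$ equals $r_v(U)+1$ with probability $t$, and equals $r_v(U)$ otherwise. For every integer $x$ we have $t(x-1)_++(1-t)x_+=(x-t)_+$. So the second bound in \eqref{eq:h} shows that the conditional expectation of $h_v(U_t-v)$ is at most $(\theta_v-r_v(U)-t)_+$.

Together, these cases give $H_v+H_w\le J(v,w)+J(w,v)$, where
\[
J(v,w)=\int_0^1\E\Big[\mathbf 1(w\text{ is new for }v)\,\big(\theta_v-r_v(U_t-v-w)-t\big)_+\Big]\,dt .
\]
Summing over the non-loop edges and using regularity, we get
\begin{equation}\label{eq:sumJ}
\Delta\sum_vH_v\le\sum_v\sum_{w\in N(v)}J(v,w)+\sum_{v\text{ with a loop}}H_v .
\end{equation}

Fix $v$. Let $t_i$ be the time at which $r_v(U_t-v)$ reaches $i$, with $t_i=1$ if it never does. In the definition of $J(v,w)$ we may read $t$ as the time of $w$. The integrand is then $(\theta_v-i+1-t_i)_+$ if the arrival of $w$ raises the rank to $i$, and it is zero if the arrival of $w$ does not raise the rank. Therefore
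\[
\sum_{w\in N(v)}J(v,w)\le\sum_{i=1}^{\theta_v}(\theta_v-i+1-\E t_i)=\binom{\theta_v+1}2-\sum_{i=1}^{\theta_v}\E t_i .
\]
If $v$ has no loop, then $t_i$ is at least the $i$th smallest of $\Delta$ uniform times, so $\E t_i\ge i/(\Delta+1)$. The last display is then at most $\binom{\theta+1}2\frac{\Delta}{\Delta+1}=\Delta\beta_v$.

If $v$ has a loop, then \eqref{eq:h} gives
\[
H_v\le\int_0^1\E\big(\theta_v-r_v(U_t-v)\big)_+\,dt=\sum_{i=1}^{\theta_v}\E t_i .
\]
So $v$ contributes at most $\binom\theta2=\Delta\beta_v$ to the right-hand side of \eqref{eq:sumJ}. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Put $\theta=\Delta-j$. Let $g(F,\kappa)$ be the dimension of the variety of $\sigma$-matrices on $F$ of rank at most $\kappa$. It suffices to show that $g(F,\kappa)\le\theta\kappa+\gamma\binom{j+1}2$ for all $\kappa$.

Form $F'$ from two disjoint copies of $F$ by joining the two copies of each vertex of degree less than $\Delta$. Block diagonal matrices show that $g(F',2\kappa)\ge2g(F,\kappa)$, so the bound for $F'$ implies the bound for $F$. By repeating this step we may assume that $F$ is $\Delta$-regular.

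Choose $\lambda$ in the variety with $\td(\lambda)=g=g(F,\kappa)$. Then choose a $V\times\theta$ matrix $\xi$ with $\lambda\xi=0$ and $\td(\xi\mid\lambda)\ge\theta(n-\kappa)$. Let $\Omega$ be the linear space of $\sigma$-matrices $\omega$ on $F$ with $\omega\xi=0$. It is defined over $\Q(\xi)$ and contains $\lambda$, so
\[
\td(\xi)+\dim\Omega\ge g+\theta(n-\kappa).
\]

Consider the linear map that sends a $V\times\theta$ matrix $\eta$ to the matrix $\xi\eta^T+\sigma\eta\xi^T$, with its entries outside $F$ replaced by zeros. Under the entrywise pairing of $\sigma$-matrices on $F$, a matrix $\omega$ pairs with the image of $\eta$ to give $2\operatorname{tr}(\eta^T\omega^T\xi)$. So the annihilator of the image is $\Omega$, and the kernel has dimension $\theta n-|E(F)|+\dim\Omega$. Choose $\eta$ in the kernel with $\td(\eta\mid\xi)$ equal to this dimension.

Let $z(v)=(\xi_v,\eta_v)$ consist of the rows of $\xi$ and $\eta$ indexed by $v$. Then $\xi_u\cdot\eta_v+\sigma\,\eta_u\cdot\xi_v=0$ on every edge of $F$, and
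\[
\td(z)\ge g-\theta\kappa+2\theta n-|E(F)|.
\]
Lemma~\ref{lem:entropy} now gives $g-\theta\kappa\le|E(F)|+\sum_v(\beta_v-\theta)$. We split the right-hand side among the vertices. A vertex without a loop and a vertex with a loop contribute, respectively,
\[
\frac\Delta2+\frac{\theta(\theta+1)}{2(\Delta+1)}-\theta=\frac{j(j+1)}{2(\Delta+1)}
\qquad\text{and}\qquad
\frac{\Delta+1}2+\frac{\theta(\theta-1)}{2\Delta}-\theta=\frac{j(j+1)}{2\Delta}.\qedhere
\]
\end{proof}

For symmetric matrices of very small rank we need slightly more.

\begin{lemma}\label{lem:small}
Let $\lambda$ be a symmetric $n\times n$ matrix of rank $\kappa\le4$, where $n<4\Delta$. Suppose that every row has at most $\Delta$ nonzero entries, and at most $\Delta-1$ if its diagonal entry is nonzero. Then $\td(\lambda)\le2\Delta-1$ if $\kappa\le2$, and $\td(\lambda)\le4\Delta-3$ if $\kappa\in\{3,4\}$.
\end{lemma}

\begin{proof}
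Let $F$ be the graph of nonzero entries of $\lambda$, and let $S$ be a row basis. Then $\lambda_{SS}$ is invertible and
\begin{equation}\label{eq:cur}
\lambda=\lambda_{VS}\,\lambda_{SS}^{-1}\,\lambda_{SV}.
\end{equation}
So $\td(\lambda)$ is at most the number of edges of $F$ that meet $S$. This number is at most $\kappa\Delta-e(S)$, where $e(S)$ counts the edges and loops inside $S$. These edges and loops cover $S$, because $\lambda_{SS}$ is invertible. Hence $\td(\lambda)\le\kappa\Delta-\lceil\kappa/2\rceil$.

It remains to exclude the case $\kappa=4$ and $\td(\lambda)=4\Delta-2$. In this case every row basis induces exactly two disjoint non-loop edges, and all its vertices have degree $\Delta$. Fix a row basis $S$, an edge $ss'$ inside it, and a neighbour $x\notin S$ of $s$.

By \eqref{eq:cur}, the coefficient of row $s'$ in row $x$ is $\lambda_{xs}/\lambda_{ss'}\ne0$. Thus $S-s'+x$ is a row basis. It follows that $x$ has no loop and has no neighbour in $S-s-s'$. Now \eqref{eq:cur} gives $0=\lambda_{xx}=2\lambda_{xs}\lambda_{xs'}/\lambda_{ss'}$, so $x$ is not adjacent to $s'$ either.

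We conclude that the four vertices of $S$ have pairwise disjoint neighbourhoods. Hence $n\ge4\Delta$, a contradiction.
\end{proof}

\section{The proofs of Theorems \ref{thm:degree}, \ref{thm:alln} and \ref{thm:rigid}}

Let $G$ have $n>d$ vertices, and put $D=n-d$. We use the following notation.
\begin{itemize}
\item If $\sigma=1$, then $F$ is the complement of $G$ in $K_n^\circ$, and $D'=D$. We call $G$ \emph{flexible} if it is not $d$-completable.
\item If $\sigma=-1$, then $F$ is the complement of $G$ in $K_n$, and $D'=D-1$. We call $G$ \emph{flexible} if it is not $d$-hyperconnected.
\end{itemize}
Flexibility produces a $\sigma$-matrix on $F$ with many parameters.

\begin{lemma}\label{lem:lower}
If $G$ is flexible, then there is a nonzero $\sigma$-matrix $\lambda$ on $F$, of rank $\kappa\le2d$, such that
\begin{equation}\label{eq:lower}
\td(\lambda)>cD'-\binom c2,\qquad\text{where }c=\min\{\lceil\kappa/2\rceil,D'\}.
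\end{equation}
\end{lemma}

\begin{proof}
Choose a motion $m$ of $G$ that is not a motion of the complete graph, and let $t$ be transcendental over $\Q(p,m)$. View $p$ and $m$ as $n\times d$ matrices, and put $\lambda=t(mp^T+\sigma pm^T)$. This is a nonzero $\sigma$-matrix on $F$ of rank $\kappa\le2d$.

The space $W=\ker p^T$ has dimension $D$ and is totally isotropic for $\lambda$. Since $p$ is generic, $\td(W)=dD$. Some entry of $\lambda$ is transcendental over $\Q(p)$, so $\td(\lambda,W)\ge dD+1$.

Let $W'=W+\ker\lambda$ and $e=\dim(W'/\ker\lambda)$. The space $W'/\ker\lambda$ is totally isotropic in the nondegenerate space $\C^n/\ker\lambda$. Hence $e\le\min\{D,\kappa/2\}$, and
\[
\td(W'\mid\lambda)\le e(\kappa-e)-T_\sigma(e),\qquad \td(W\mid W')\le D(d-\kappa+e).
\]
It follows that $\td(\lambda)>f(e)$, where $f(e)=(D-e)(\kappa-e)+T_\sigma(e)$.

If $e+1\le\min\{D,\kappa/2\}$, then $f(e)-f(e+1)\ge(D-e-1)+(\kappa-2e-1)\ge0$. Therefore $\td(\lambda)>f(\min\{D,\lfloor\kappa/2\rfloor\})$. There are three cases.
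\begin{itemize}
\item If $\kappa\ge2D$, then $c=D'$ and the bound is $f(D)=\binom{D'+1}2$.
\item If $\kappa<2D$ is even, then $\kappa=2c$ and the bound is $c(D-c)+T_\sigma(c)$.
\item If $\kappa<2D$ is odd, then $\sigma=1$, $\kappa=2c-1$, and the bound is $c(D-c+1)+\binom c2$.
\end{itemize}
In each case the bound equals $cD'-\binom c2$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\Delta$ and $\gamma$ be as in Theorem~\ref{thm:sparse}. If $D'\ge2\Delta+1$ and $\gamma\Delta(\Delta+1)\le D'(D'+1)$, then $G$ is not flexible.
\end{lemma}

\begin{proof}
Increasing $\gamma$ only weakens the bound of Theorem~\ref{thm:sparse}, so we may assume that $\gamma\Delta(\Delta+1)=D'(D'+1)$. Suppose that $G$ is flexible, and take $\lambda$, $\kappa$ and $c$ from Lemma~\ref{lem:lower}. Theorem~\ref{thm:sparse} with $j=\Delta$ gives $\td(\lambda)\le\binom{D'+1}2$. Hence $c<D'$, and so $\kappa\le2c$.

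Put $x=2c/\gamma$ and $j=\lfloor x\rfloor$. Then $x\le2\Delta(\Delta+1)/(D'+1)\le\Delta$. Using Theorem~\ref{thm:sparse} and $(x-j)(x-j-1)\le0$, we get
\[
\td(\lambda)\le2c\Delta+\gamma\Big(\frac{j(j+1)}2-xj\Big)\le2c\Delta-\gamma\,\frac{x(x-1)}2=c\Big(2\Delta+1-\frac{2c}\gamma\Big).
\]
This contradicts \eqref{eq:lower} provided that
\[
2\Delta+1-\frac{2c}{\gamma}\le D'-\frac{c-1}2 .
\]
The last inequality is linear in $c$, and it holds at $c=0$. At $c=D'$ it is equivalent to $(y-\Delta)(y-\Delta-1)\ge0$, where $y=(D'+1)/2$. This is true because $y\ge\Delta+1$. So the inequality holds for all $0\le c\le D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alln}]
The hypotheses imply $n>d$. We may assume that $F$ has an edge. Let $\Delta$ be its maximum degree.

In (a) we have $\Delta=n-1-\delta(G)$ and $D'=n-d-1$. The two bounds on $\delta(G)$ give $D'\ge2\Delta+1$ and
\[
\gamma\Delta(\Delta+1)=n\Delta\le n(n-1)-2dn+d(d+1)=D'(D'+1).
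\]
In (b) we have $\Delta=n-\delta(G)$ and $D'=n-d$. The two bounds give $D'\ge2\Delta+1$ and
\[
\gamma\Delta(\Delta+1)\le n(\Delta+1)\le n(n+1)-2dn+d(d-1)=D'(D'+1).
\]
Lemma~\ref{lem:criterion} applies in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Suppose that $G$ is flexible, and take $\lambda$, $\kappa$ and $c$ from Lemma~\ref{lem:lower}. Since $n>2d$, we have $c=\lceil\kappa/2\rceil\le d\le D'$. In part (a) with $D$ even, integrality gives $\delta(G)\ge(n+d)/2$, and Theorem~\ref{thm:alln}(a) applies. Two cases remain.

\medskip
\emph{Case 1: part (a) with $D$ odd, or part (b) with $D$ even.} Here $D'$ is even, and $F$ has maximum degree at most $\Delta=D'/2$. In (a) we have $\gamma=2n/(n-d+1)$, and in (b) we have $\gamma\le2n/(n-d)$. Thus $\gamma<11/3$ in both parts.

Let $j=\lfloor c/2\rfloor\le\Delta$. For every integer $j$ we have $\frac{11}3\binom{j+1}2\le j(2j+1)+1$, since this is equivalent to $(j-2)(j-3)\ge0$. Hence $\gamma\binom{j+1}2<j(2j+1)+1$. As $\td(\lambda)$ is an integer, Theorem~\ref{thm:sparse} gives
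\[
\td(\lambda)\le2c(\Delta-j)+j(2j+1)=cD'-\binom c2 .
\]
This contradicts \eqref{eq:lower}.

\medskip
\emph{Case 2: part (b) with $D$ odd.} Put $\Delta=(D+1)/2$, so that $D'=2\Delta-1$. All degrees in $F$ are at most $\Delta$. A vertex with a loop in $F$ has no loop in $G$, so its degree in $F$ is at most $\Delta-1$. Moreover, $\gamma\le n/\Delta=2n/(n-d+1)<7/3$.

If $c\le2$, then Lemma~\ref{lem:small} contradicts \eqref{eq:lower}. Otherwise let $j=\lceil c/2\rceil$, so that $2\le j\le\Delta$. We have $\frac73\binom{j+1}2\le j(2j-1)+1$, since this is equivalent to $(5j-3)(j-2)\ge0$. Theorem~\ref{thm:sparse} and integrality give
\[
\td(\lambda)\le2c(\Delta-j)+j(2j-1)=cD'-\binom c2 ,
\]
which again contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We must show that $G^\circ$ is $(d+1)$-completable. For (b), this is Theorem~\ref{thm:degree}(b) in dimension $d+1$, because $\delta(G^\circ)=\delta(G)+1$.

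For (a), the hypothesis gives $n\ge d+2$, and we work with $\sigma=1$ in dimension $d+1$. The complement $F$ of $G^\circ$ is simple, and we may assume that it has an edge. We have $\Delta=n-1-\delta(G)$ and $D'=n-d-1$. These are the same parameters as in the proof of Theorem~\ref{thm:alln}(a), so Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Concluding remarks}

\subsection{The number of vertices in Theorem \ref{thm:degree}}

The connectivity thresholds in this paper are exact. The bounds $11d/5$ and $7d$ in Theorem~\ref{thm:degree} have the right order, but it remains open whether they can be replaced by $2d$ and $2d+2$.

Theorem~\ref{thm:sparse} cannot be improved in general. For $\sigma=-1$ it holds with equality on $K_{\Delta+1}$, for a general skew-symmetric matrix whose rank is the even member of $\{j,j+1\}$. When $n=2d$ and $d$ is odd, the complement of $G$ has $4\Delta+2$ vertices, so it can contain only three such cliques. Our averaging argument allows for almost four. Closing the gap by this method would require an estimate that reflects this integrality.

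\subsection{The conjecture of Krivelevich, Lew and Michaeli}

By Theorem~\ref{thm:rigid}, a counterexample to their conjecture must have $n<7(d+1)$ and $\delta(G)=\lceil(n+d)/2\rceil-1$. If Theorem~\ref{thm:degree}(b) holds for $n\ge2d+2$, then their conjecture holds for $n\ge2d+4$.

\end{document}
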